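\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\N}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\leg}{\mathrm{leg}}

\title{Finitely many modes instead of space-time:\\ an induction of polynomial complexity for proper Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that in $\phi^4$ theory with a smooth ultraviolet cutoff, in infinite volume of any dimension, the $L$-loop proper Green functions can be approximated by polynomially many inductions, each in a bounded number of variables. This gives a deterministic algorithm whose running time is polynomial in $L$ and grows more slowly than any power of the inverse relative error. We also construct a cubic theory for which no polynomial algorithm exists unless $\mathsf{EXP}=\mathsf{NEXP}$.
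\end{abstract}

\section{Introduction}

Let us fix a field theory and ask how much work is needed to find the sum of all amputated one-particle irreducible (1PI) diagrams with $L$ loops. There are factorially many such diagrams. Schwarz \cite{S} replaces their enumeration by the induction
\[
 \Gamma_{L,m}=\frac1{2m}\sum_{k=1}^m\ \sum_{\substack{L_1+\dots+L_k=L-1\\ m_1+\dots+m_k=m-k}}
 \operatorname{Tr}\bigl[P\Gamma^{(2)}_{L_1,m_1}\cdots P\Gamma^{(2)}_{L_k,m_k}\bigr],
\]
where $P$ is the propagator, $m$ counts internal edges and $\Gamma^{(2)}$ is the Hessian. This is a coefficientwise form of Wetterich's flow equation \cite{W}; related graph recursions appear in \cite{KPKB}. It takes polynomially many steps, but each step operates on functionals of infinitely many variables. Schwarz hopes that the actual cost is polynomial in $L$ and leaves the question open. We construct an induction of polynomial cost for $\phi^4$ theory, and we show that for general theories the hope fails under a standard complexity assumption.

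Consider the interaction $\int_{\mathbb R^d}\phi^4/4!$. Write $|x|$ for the $\ell^1$ norm. The propagator need not come from a local action. We assume the following.
\begin{itemize}
\item[(P1)] $P(x)=P(-x)>0$, and $\int P(x)e^{2\mu|x|}dx<\infty$ for some $0<\mu\le1$.
\item[(P2)] For real $x$, the function $w\mapsto P(x+w)$ is holomorphic near the polydisc $|w_i|\le1$, and $|P(x+w)|\le C_0P(x)$ on this polydisc.
\item[(P3)] At a rational point $z$, the Taylor coefficient $P_\alpha(z)=\partial^\alpha P(z)/\alpha!$ can be computed with error $2^{-j}$ in time polynomial in $j$, $|\alpha|$, $|z|$ and the bit length of $z$.
\end{itemize}
The basic example is the massive propagator with a heat-kernel cutoff,
\[
 P(x)=\int_{\Lambda^{-2}}^\infty e^{-m_0^2s}(4\pi s)^{-d/2}e^{-x^2/4s}\,ds,\qquad m_0,\Lambda>0\text{ rational}.
\]
Here (P2) follows from the inequality $(x+u)^2/s\ge x^2/(s+1)-u^2$, with $u=\operatorname{Re}w$, and the shift $s\to s+1$. Condition (P3) is quadrature of an analytic function of one variable.

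Fix an even number $r\ge0$ of legs and rational momenta $p=(p_1,\dots,p_r)$ with zero sum. Let $\Gamma_L(p)$ be the $L$-loop proper function, with the coupling constant and the momentum $\delta$-function removed.

\begin{theorem}\label{t1}
There are a constant $A$ and a deterministic algorithm that, given $L\ge2$ and $b\ge1$, computes $\Gamma_L(p)$ with error at most $2^{-b}\,\Gamma_L(0)$, using at most
\[
 L^{A}\exp\bigl(A\,b^{\beta}\log(b+1)\bigr),\qquad \beta=\frac{2d}{2d+1},
\]
bit operations.
\end{theorem}

The count includes all integrations. Since $\beta<1$, relative error $\varepsilon$ at zero momentum costs $L^{O(1)}\varepsilon^{-o(1)}$, so this is a fully polynomial approximation scheme. The time stays polynomial in $L$ even for $\varepsilon=\exp(-(\log L)^{1+1/(3d)})$, which is smaller than every power of $1/L$.

The algorithm rests on the following reduction formula for the sum $w_{n,r}(p)$ of connected diagrams with $n$ vertices:
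\begin{equation}\label{main}
 w_{n,r}(p)\approx\sum_{H}\sum_{\N}\Bigl[J_1\cdots J_r\,g^{\,n-|\N|}\prod_Qg_Q^{N_Q}\Bigr]
 \log\Bigl(e^{\sum_Qg_Q\cD_Q}\,e^{F^{\le t}}\Big|_{\zeta=0}\Bigr).
\end{equation}
Square brackets extract a coefficient. The sums have polynomially many terms. The seed $F^{\le t}$ is a polynomial in variables $\zeta$, and $\cD_Q$ is a fourth-order differential operator in these variables. \emph{The number of variables depends neither on $n$ nor on the accuracy.} The error decreases exponentially in $\min(t,n)$, so $t=O(b+\log n)$ suffices.

The reason is as follows. In a typical diagram of high order, almost all vertices gather in a bounded number of unit cubes. These vertices can be described by occupation numbers. The remaining vertices form small connected pieces, which play the role of new vertices in the seed. Positivity of the weights is used to prove that large pieces are rare.

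Some restriction on the theory is necessary.

\begin{theorem}\label{t2}
There is a translation-invariant theory on $\mathbb Z^2$ with finitely many bosonic fields, a non-degenerate propagator of range one and a cubic interaction, with all propagator entries and couplings equal to $0$ or $1$, that has the following property. If one can decide in time polynomial in $L$ whether a certain $L$-loop proper four-point function vanishes at zero momentum, then $\mathsf{EXP}=\mathsf{NEXP}$.
\end{theorem}

Let us compare with earlier work. Connected fermionic diagrams with given vertex positions can be summed in exponential time \cite{R}. Borinsky \cite{Bo} samples diagrams from a tropical approximation in polynomial time per sample, and suggests that perturbative coefficients are computable in polynomial time. Moult and Wang \cite{MW} find that the variance of this method grows exponentially. They overcome this by annealing and reach $325$ loops, with a polynomial cost that is observed numerically. Both are Monte Carlo methods, whose error decreases as the inverse square root of the number of samples. We know of no earlier deterministic algorithm with a proved polynomial bound.

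The concentration of vertices reflects Lipatov's instanton \cite{L}; see \cite{Sp,MR} for rigorous results on the resulting growth rate. We need neither the instanton nor its uniqueness or non-degeneracy. Treating a few modes separately from a weakly coupled remainder is an idea used for Ising models in \cite{KLR}, and truncation at clusters of logarithmic size is used in \cite{HPR}. Lemma~\ref{l2} combines the switching method for regular graphs \cite{Wo} with an estimate in the manner of Bender \cite{Be}. Lemma~\ref{l6} uses Baker's shifting technique \cite{Ba}.

The exponent $A$ given by our proof is enormous, so Theorem~\ref{t1} is a statement about complexity rather than a practical method. It does not cover QED, generalized (Keldysh) Green functions, or the theories without cutoff treated in \cite{Bo,MW}.

Section 2 makes \eqref{main} precise and proves it. Section 3 computes the seed, passes to proper functions and finishes the proof of Theorem~\ref{t1}. Theorem~\ref{t2} is proved in Appendix A.

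\section{The proof of the reduction formula}

\subsection{Bounds on sums of diagrams}

A \emph{diagram of order $n$} has vertices $1,\dots,n$, placed at points $x_1,\dots,x_n\in\mathbb R^d$, each with four numbered half-edges. Among the half-edges, $r$ are legs, numbered $1,\dots,r$. The others are paired into edges. The \emph{weight} of the diagram is
\[
 \frac1{n!\,24^n}\prod_{\text{edges }ij}P(x_i-x_j)\;dx_1\cdots dx_n .
\]
Its \emph{value} has an additional factor $e^{ip_k\cdot x}$ for the $k$-th leg, attached at $x$. The weight of a set of diagrams, obtained by summation and integration, bounds the modulus of its value.

Let $w_{n,r}(p)$ and $\gamma_{n,r}(p)$ be the total values of connected and of 1PI diagrams, taken modulo translations by $\mathbb Z^d$. Then $\Gamma_L=\gamma_{n,r}$ with $n=L-1+r/2$. Put $a_n=w_{n,0}$ and $a_0=1$.

A \emph{cube} is a set $z+[0,1)^d$, identified with $z\in\mathbb Z^d$; the cube at the origin is $Q_0$. The \emph{length} of an edge is the distance between the cubes containing its ends. We write $\ell$ for the total length of all edges and $T_Q$ for the number of vertices in the cube $Q$. By (P2), moving the ends of an edge inside their cubes changes $P$ by a bounded factor. Hence $P^*(z)=P(z)e^{2\mu|z|}$ is summable over $\mathbb Z^d$.

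Positive constants $c,C,c_1,C_1,\dots$ depend only on $d,P,r$, and are chosen to work for every number of legs up to $\max(r,4)$. The symbol $\poly(n)$ denotes a bound $(n+1)^{A}$ with $A$ independent of $n$ and of the accuracy.

\begin{lemma}\label{l1}
We have $a_n\ge c^nn!$. If the weight of each connected diagram is multiplied by $e^{\mu\ell}\,n!/\prod_QT_Q!$, the total modulo translations is at most $C^nn!$.
\end{lemma}

\begin{proof}
Put all vertices in one cube. Join the first half-edges to the second ones along a directed Hamiltonian cycle, and the third ones to the fourth ones by any permutation. This gives $(n-1)!\,n!$ connected diagrams and proves the first bound.

For the second bound, fix the numbers $T_Q$ and put $m_Q=4T_Q$. There are $n!/\prod T_Q!$ assignments of vertices to cubes. For each of them, the sum of $\prod P^*$ over all choices of legs and pairings is $\prod m_Q!$ times the coefficient of $\prod u_Q^{m_Q}$ in
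\[
 \Bigl(\sum_Q u_Q\Bigr)^r\exp\Bigl(\frac12\sum_{Q,Q'}P^*(Q-Q')u_Qu_{Q'}\Bigr).
\]
At $u_Q=\sqrt{m_Q}$ this expression is at most $C^n$. So the sum is at most $C^n\prod m_Q!\,m_Q^{-m_Q/2}\le C^n\prod T_Q!^2$. Thus the diagrams with given $(T_Q)$, multiplied by $e^{2\mu\ell}n!/\prod T_Q!$, have total weight at most $C^nn!$.

For a connected diagram, $\ell$ is at least the length $\ell_0$ of a shortest spanning tree of its $n$ cubes, listed with multiplicity. There are at most $4^n$ rooted plane trees with $n$ vertices. Therefore the sum of $e^{-\mu\ell_0}$ over all $(T_Q)$ modulo translations is at most $4^n(\sum_ze^{-\mu|z|})^{n-1}$.
\end{proof}

Call a set of connected diagrams \emph{negligible} if its weight modulo translations is at most $e^{-n}a_n$. Lemma~\ref{l1} has two consequences.
\begin{itemize}
\item[(N1)] $w_{n,r}(0)\le C^na_n$, and diagrams with $\ell>C_1n$ are negligible.
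\item[(N2)] For every $\eta'>0$ and all sufficiently small $\theta'>0$, diagrams with more than $\eta'n$ vertices in cubes with $T_Q<\theta'n$ are negligible.
\end{itemize}
Indeed, if $j$ vertices lie in such cubes, then $\prod T_Q!\le(n-j)!\,(\theta'n)^j\le(e\theta')^jn!$. Here we used $n!/(n-j)!\ge(n/e)^j$. Taking $\eta'=1/2$, we obtain a rational constant $\theta_0>0$ such that, outside a negligible set, some cube contains at least $\theta_0n$ vertices.

We will use the following \emph{insertion}. Let $u,u'$ be half-edges, possibly equal, of vertices in a cube $Q$. Add the vertex $n+1$, with half-edges $1,2,3,4$, anywhere in $Q$. Replace the edge $\{u,\bar u\}$ by $\{u,1\}$ and $\{2,\bar u\}$. Then replace the edge $\{u',\bar u'\}$ that now contains $u'$ by $\{u',3\}$ and $\{4,\bar u'\}$. The weight is multiplied by at least $c/(n+1)$, and connectedness is preserved. The new diagram determines the old one together with $u$ and $u'$.

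\begin{lemma}\label{l2}
{\rm(a)} $a_{n+1}\ge c(n+1)a_n$.\quad {\rm(b)} $a_ia_j\le C(i+j)^2a_{i+j}$ for $i,j\ge1$.

{\rm(c)} For every fixed $A$,
\[
 \sum_{s\ge1}\ \sum_{\substack{n_1+\dots+n_s=n\\ n_i\ge1}}\ \prod_{i=1}^s(n_i+1)^Aa_{n_i}\le\poly(n)\,a_n .
\]
\end{lemma}

\begin{proof}
(a) For $n\ge1$, at least half of $a_n$ comes from diagrams with at least $\theta_0n$ vertices in one cube. Each of them admits at least $(4\theta_0n)^2$ insertions.

(b) Take two connected diagrams without legs, and translate the second so that their first vertices lie in the same cube. Exchange the partners of the first half-edges of these two vertices. The product of propagators changes by a bounded factor. A graph with even degrees has no bridges, so the result is connected. The $\binom{i+j}{i}$ ways to interleave the labels account for the factorials in the weights. The result and the two chosen vertices determine the original diagrams.

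(c) Let $\kappa$ be a small constant, and call a part $n_i$ small if $n_i\le\kappa n$. By Lemma~\ref{l1}, a small part contributes at most $(C'\kappa n)^{n_i}$, where $C'$ depends on $A$ but not on $\kappa$. If the small parts add up to $j$, their sequence can be chosen in at most $2^j$ ways. There are at most $1/\kappa$ other parts, so their sizes and places can be chosen in $\poly(n)$ ways. By (b) and (a), their product is at most
\[
 \poly(n)\,a_{n-j}\le\poly(n)\,(e/cn)^ja_n .
\]
The sum is therefore at most $\poly(n)\,a_n\sum_j(2eC'\kappa/c)^j$. Take $\kappa=c/(4eC')$.
\end{proof}

\subsection{Core vertices and pieces}

Let $\eta\in(0,1)$ be a rational number, to be fixed after Lemma~\ref{l4}. Choose positive rational numbers $\theta,R,\delta,h$, in this order, so that
\begin{itemize}
\item $\theta\le\frac12\min(\eta,\theta_0)$, and (N2) holds with $\eta'=\eta/2$ and $\theta'=2\theta$;
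\item $\sum_{|z|>R}P^*(z)\le\sqrt\theta$;
\item $\delta\le\min(\frac14,\theta^3)$, and $4^n(3\delta)^{\theta n/4}w_{n,r}(0)\le e^{-n}a_n$ for all $n$, which is possible by (N1);
\item $1/h$ is an integer, and $C_0\sum_{\alpha\ne0}(eh)^{|\alpha|}\le\delta$.
\end{itemize}
The constants $c,C,c_1,\dots$ will not depend on these five parameters, while $\poly(n)$ and $O(\cdot)$ may. For the rest of this section, $n\ge(2r+1)/\theta$.

Divide every cube into \emph{cells} $q$ of side $h$. For points $x,x'$, let $z$ be the difference of the centers of their cells, and let $\xi,\xi'$ be their displacements from these centers. Put $B(x,x')=(1-\delta)P(z)$. This function depends only on the two cells, and
\begin{equation}\label{taylor}
 P(x-x')-B(x,x')=\delta P(z)+\sum_{\alpha\ne0}P_\alpha(z)(\xi-\xi')^\alpha .
\end{equation}
Cauchy's inequality gives $|P_\alpha(z)|\le C_0P(z)$, hence $P/2\le B\le P$. Moreover, the moduli of the terms in \eqref{taylor}, each multiplied by $e^{|\alpha|}$, add up to at most $3\delta P(x-x')$.

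From now on every edge is either \emph{plain}, with factor $B$, or \emph{marked}, with factor $P-B\ge0$. A vertex is plain if it has no legs and no marked edges. Let $N_Q$ be the number of plain vertices in $Q$, and call $Q$ \emph{heavy} if $N_Q\ge\theta n$.

Outside the union of four negligible sets, a connected diagram has the following properties: at most $\theta n/4$ edges are marked; at most $\eta n/2$ vertices lie in cubes with $T_Q<2\theta n$; some $T_Q$ is at least $\theta_0n$; and $\ell\le C_1n$. We call such a diagram \emph{good}. It has at most $r+\theta n/2\le\theta n$ non-plain vertices. So all but at most $\eta n$ of its vertices are plain vertices in heavy cubes, and some $N_Q$ is at least $\theta_0n/2$.

Let $H$ run over the sets of at most $1/\theta$ cubes that lie within distance $C_1n$ of $Q_0$ and have $Q_0$ as their lexicographically first element. There are $\poly(n)$ such sets. For a given $H$, let $S$ be the union of the cubes within distance $R$ of $H$. It consists of $K\le(2R+1)^d/\theta$ cubes. Plain vertices in $S$ are called \emph{core vertices}. A vector $\N=(N_Q)_{Q\subset S}$ of their numbers, with sum $|\N|$, is \emph{admissible} if
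\[
 N_Q\ge\theta n\iff Q\in H,\qquad \max_Q N_Q\ge\theta_0n/2,\qquad 0\le n-|\N|\le\eta n .
\]
Let $\cA_H$ be the set of connected diagrams of order $n$, not taken modulo translations, for which $\N$ is admissible. Every good diagram has exactly one integer translate whose first heavy cube is $Q_0$. This translate lies in $\cA_H$, where $H$ is its set of heavy cubes.

Delete the core vertices of a diagram in $\cA_H$, keeping the edges that ended there. We call the freed ends \emph{stubs}. What remains falls into connected \emph{pieces}. A piece is either a single plain edge with two stubs, or a connected graph with $k\ge1$ vertices and at least one stub. Each vertex of a piece lies outside $S$, or has a leg, or has a marked edge. Edges ending in stubs are plain.

Let $F$ be the sum of the values of all possible pieces, with a factor $g$ for each vertex, $\zeta_q$ for each stub in the cell $q\subset S$, and $J_i$ for the $i$-th leg. Here $J_i^2=0$. Single edges contribute $\frac12\sum B(q,q')\zeta_q\zeta_{q'}$. A core vertex in $Q$ is attached to four stubs by the operator
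\[
 \cD_Q=\frac{h^d}{24}\sum_{q\subset Q}\frac{\partial^4}{\partial\zeta_q^4}.
\]
Thus $e^{\sum g_Q\cD_Q}e^F|_{\zeta=0}$ generates the diagrams in which every component contains a core vertex, and its logarithm generates the connected ones.

Expanding all marked edges by \eqref{taylor} splits a piece into \emph{terms}. The \emph{degree} of a term is the sum of its $|\alpha|$. Its \emph{size} is $k+\ell+\text{degree}$, where $\ell$ includes the edges ending in stubs. The seed $F^{\le t}$ consists of all single edges and all terms with $k\ge1$ and size at most $t$. Formula \eqref{main} is now defined, with the inner sum taken over admissible $\N$. We denote its right-hand side by $w^{\le t}$.

\subsection{Large pieces are rare}

Fix $H$ and an admissible $\N$. For a series $\Psi(g,\zeta)$, put
\[
 \langle\Psi\rangle=\Bigl[g^{\,n-|\N|}\prod_Qg_Q^{N_Q}\Bigr]\ e^{\sum g_Q\cD_Q}\,\Psi\Big|_{\zeta=0}.
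\]
We write $\preceq$ for coefficientwise inequality. The functional $\langle\cdot\rangle$ is monotone for $\preceq$. It sees only monomials of degree $4N_Q$ in the variables of each cube $Q$, and of degree at most $\eta n$ in $g$. In particular, pieces with $k>\eta n$ are irrelevant, and we omit them from the estimates below. Let $F_\vac$ be the part of $F$ without legs, and put
\[
 G=e^{F_\vac},\qquad Z_Q=\sum_{q\subset Q}\zeta_q .
\]

\begin{lemma}\label{l3}
{\rm(a)} $\langle Z_Q^2\Psi G\rangle\le C_2N_Q\langle\Psi G\rangle$ for every $\Psi\succeq0$.

{\rm(b)} $\langle g^kG\rangle\le(c_1n)^{-k}\poly(n)\,a_n$, uniformly in $k\ge0$.
\end{lemma}

\begin{proof}
(a) Let $E=\sum_{q\subset Q}\zeta_q\,\partial/\partial\zeta_q$. The single edges inside $Q$ give $EF_\vac\succeq cZ_Q^2$. Hence
\[
 c\,\langle Z_Q^2\Psi G\rangle\le\langle\Psi\,EG\rangle\le\langle E(\Psi G)\rangle=4N_Q\langle\Psi G\rangle .
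\]

(b) The left-hand side is the weight of the diagrams of order $n-k$ that have no legs, have core numbers $\N$, and have a core vertex in every component. Choose $Q$ with $N_Q\ge\theta_0n/2$. Perform $k$ successive insertions at half-edges of core vertices in $Q$, making all new edges plain. Since $P/2\le B\le P$, each insertion multiplies the total weight by at least $c(4N_Q)^2/n\ge c_1n$.

We arrive at diagrams of order $n$ in which every component meets $S$. A connected diagram of order $i$ has at most $Ki$ integer translates meeting $S$. So the final weight is at most $[g^n]\exp(\sum_{i\ge1}Ki\,a_ig^i)$, and Lemma~\ref{l2}(c) applies.
\end{proof}

This lemma suggests a norm. For a series $\Phi(g,Z)\succeq0$, let $\|\Phi\|$ be its value at
\[
 g=(c_1n)^{-1},\qquad Z_Q=\sqrt{C_2N_Q}.
\]
To a family of pieces, or of their terms, we assign a \emph{majorant} $\Phi(g,Z)$ as follows. Set $p=0$ and $J_i=1$, and take the modulus of every term. For an edge from a vertex in the cube $Q'$ to a stub in the cube $Q$, replace $\sum_{q\subset Q}B(x,q)\zeta_q$ by the larger expression $CP(Q'-Q)Z_Q$. Treat single edges in the same way. The norm of the family is $\|\Phi\|$.

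\begin{lemma}\label{l4}
Let $1\le k\le\eta n$ and $\sigma=\max(\theta,k/n)$, and let $Q$ be any cube. Consider the pieces without legs that have $k$ vertices, at least one of them in $Q$. Multiply each of their terms by $e^{2\mu\ell+\mathrm{degree}}$. The resulting norm is at most $n\sigma(C_3\sigma)^k$. For pieces with legs the same bound holds with an extra factor $\theta^{-3r/2}$.
\end{lemma}

\begin{proof}
A stub attached to a vertex in the cube $Q'$ contributes at most
\[
 C\sum_{Q''\subset S}P^*(Q'-Q'')\sqrt{N_{Q''}}\le C\sqrt n .
\]
If $Q'\not\subset S$, the contribution is at most $C\sqrt{\theta n}$. Indeed, the cubes of $H$ are farther than $R$ from $Q'$, and the other cubes of $S$ have $N_{Q''}<\theta n$.

A vertex in $S$ without legs has a marked edge, hence at most three stubs. A marked edge carries a factor $3\delta$, and we assign $\sqrt\delta\le\theta^{3/2}$ to each of its ends. So the stubs of this vertex can also be counted as $C\sqrt{\theta n}$ each. For a vertex with a leg, counting them in this way costs at most $\theta^{-3/2}$.

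Suppose the piece has $\lambda$ loops and $\rho$ stubs. Counting half-edges gives $\lambda+\rho/2\le k+1$. Choose a spanning tree rooted at a vertex in $Q$; there are $k^{k-1}\le e^kk!$ rooted trees. The roles of the half-edges and the markings can be chosen in $C^k$ ways. The $2\lambda$ ends of the edges outside the tree can be paired in at most $(4k)^\lambda$ ways. Bound these edges by $C\sup P^*$ and integrate along the tree, which gives $C^k$. The norm for given $\lambda$ and $\rho$ is thus at most
\[
 C^k(c_1n)^{-k}k^\lambda(\theta n)^{\rho/2}\le(C/c_1)^k\,n^{-k}(\sigma n)^{k+1}.
\]
Summing over $\lambda$ and $\rho$ only changes the constant.
\end{proof}

The constant $C_3$ does not depend on $\eta$. We now fix $\eta$ so that $eC_3\eta\le1/3$. A piece meeting $Q$ has $\ell\ge\operatorname{dist}(Q,S)$, so half of the factor $e^{2\mu\ell}$ pays for the summation over $Q$. Consequently,
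\begin{equation}\label{tail}
 \text{all terms with $k\ge1$, each multiplied by $e^{k+\mu\ell+\mathrm{degree}}$, have total norm }O(n).
\end{equation}
Since $\mu\le1$, the terms of size greater than $t$ have norm $O(ne^{-\mu t})$. Single edges have norm $O(n)$.

\begin{lemma}\label{l5}
$\langle\Phi G\rangle\le\poly(n)\,\|\Phi\|\,a_n$ for every series $\Phi(g,Z)\succeq0$.
\end{lemma}

\begin{proof}
Call a series even if all its monomials have even degree in the variables of every cube. For even $\Phi$ the claim follows by applying Lemma~\ref{l3} to each monomial.

In general, write $F_\vac=\sum_{v\in\{0,1\}^K}F_v$ according to the parities of the numbers of stubs in the cubes, and let $\Phi_v$ be the majorant of $F_v$. Since $e^{F_v}\preceq(1+F_v)\cosh F_v$, we have
\[
 \langle\Phi G\rangle\le\Bigl\langle\Phi\prod_{v\ne0}(1+\Phi_v)\;G'\Bigr\rangle,\qquad G'=e^{F_0}\prod_{v\ne0}\cosh F_v .
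\]
The series $G'$ is even, so only the even part of $\Phi\prod(1+\Phi_v)$ contributes. Now use $G'\preceq G$, the even case, and $\|\Phi_v\|=O(n)$. The number of factors is bounded.
\end{proof}

\subsection{Reduction relation}

\begin{proposition}
We have $w_{n,r}(0)\le\poly(n)\,a_n$. If $t$ exceeds a sufficiently large multiple of $\log n$, then
\begin{equation}\label{err}
 |w_{n,r}(p)-w^{\le t}|\le\poly(n)\bigl(e^{-\mu\theta n/2}+e^{-\mu t}\bigr)a_n .
\end{equation}
\end{proposition}

\begin{proof}
There are $\poly(n)$ pairs $(H,\N)$, so we may estimate them one at a time. Let $\Phi_\leg$ be the majorant of the pieces with legs. A diagram has at most $r$ such pieces. Hence the diagrams in $\cA_H$ with given $\N$ have weight at most $\langle(1+\Phi_\leg)^rG\rangle$. By \eqref{tail} and Lemma~\ref{l5}, this is at most $\poly(n)a_n$. Every good diagram has a translate in some $\cA_H$, so the first claim follows.

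Let $\cA_H^*\subset\cA_H$ consist of the diagrams whose set of heavy cubes is exactly $H$. The union of the sets $\cA_H^*$ contains every translation class at most once, and every good class exactly once. Its value therefore differs from $w_{n,r}(p)$ by at most $4e^{-n}a_n$.

Next we bound the weight of $\cA_H\setminus\cA_H^*$. Its diagrams have a heavy cube $Q\not\subset S$. There are two cases.

In the first case, some piece with $k\ge1$ has $k+\ell>\theta n$. The majorant $\Phi$ of such pieces has norm $O(ne^{-\mu\theta n})$. These diagrams have weight at most
\[
 \langle\Phi(1+\Phi_\leg)^rG\rangle\le\poly(n)e^{-\mu\theta n}a_n .
\]

In the second case there is no such piece. Then $Q$ lies within distance $\theta n$ of $S$, which leaves $\poly(n)$ choices. The pieces meeting $Q$ have $k\le\theta n$ each, and together they contain at least $\theta n$ vertices. Let $\Phi_Q$ be the majorant of the pieces without legs that meet $Q$ and have $k\le\theta n$. Give each vertex of a piece meeting $Q$ an extra factor $e$. This shows that the weight is at most
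\[
 e^{-\theta n}\bigl\langle e^{\Phi_Q(eg,Z)}\,(1+\Phi_\leg(eg,Z))^r\,G\bigr\rangle .
\]
Lemma~\ref{l4} with $\sigma=\theta$ gives $\|\Phi_Q(eg,Z)\|\le\theta n\sum_{k\ge1}3^{-k}=\theta n/2$. By \eqref{tail} and Lemma~\ref{l5}, the weight is at most $\poly(n)e^{-\theta n/2}a_n$.

So far we have proved \eqref{err} with $F$ in place of $F^{\le t}$. Write $F^{\le t}=F-F'$. The majorant $\Phi'$ of $F'$ has norm $O(ne^{-\mu t})$, which is at most $1$ by the assumption on $t$. The logarithm in \eqref{main} is a sum over connected gluings of core vertices to pieces, each piece being taken from $F$ or from $-F'$. The truncation error is the sum over the gluings with at least one piece from $-F'$. Dropping connectedness, we bound it by
\[
 \bigl\langle(e^{\Phi'}-1)(1+\Phi_\leg)^rG\bigr\rangle\le\poly(n)e^{-\mu t}a_n . \qedhere
\]
\end{proof}

\section{Seeds. Connected and proper functions. Running time.}

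\subsection{Computing the seed}

For the moment, regard the numbers $P_\alpha(z)$ and the integrals of $\xi^\alpha e^{ip'\cdot x}$ over cells as given. Here $p'$ is any partial sum of the external momenta.

\begin{lemma}\label{l6}
For $t\ge2$, the seed $F^{\le t}$ can be computed in $t^{O(t^\beta)}$ arithmetic operations.
\end{lemma}

\begin{proof}
The vertices of a term of size at most $t$ lie in cubes within distance $t$ of $S$. For each cell $q$ in these cubes, introduce a variable $\phi_q$ for the ends of plain edges, and variables $\psi_{q,\alpha}$, $|\alpha|\le t$, for the ends of marked edges. There are $t^{O(1)}$ variables. Let $y$ count the size, and work modulo $y^{t+1}$. Start from
\[
 \frac{yg}{24}\sum_q\int_q\Bigl(\phi_q+\sum_\alpha\psi_{q,\alpha}\xi^\alpha+\sum_{k=1}^rJ_ke^{ip_k\cdot x}\Bigr)^4dx .
\]
Delete the monomials $\phi_q^4$ with $q\subset S$, which represent core vertices. Then replace every $\phi_q$ by $\phi_q+\sum_{q'\subset S}y^{\text{length}}B(q,q')\zeta_{q'}$. Call the result $\cV$.

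Let $\Delta$ be the second-order operator in $\phi,\psi$ that creates one edge. It has a summand for each pair of cells joined by a plain edge, and for each monomial in $\xi,\xi'$ in \eqref{taylor}. Each summand carries $y^{\text{length}+\text{degree}}$. Put $U=e^\Delta e^{\cV}|_{\phi=\psi=0}$. Apart from single edges, $F^{\le t}$ is $\log U-\log U|_{\zeta=0}$, truncated and evaluated at $y=1$. It remains to compute $U$.

Let $M=\lceil t^{1/(2d+1)}\rceil$. For each shift $\nu=0,\dots,M-1$, divide space into blocks of side $M$ by the hyperplanes $x_i\equiv\nu\pmod M$. Call a summand of $\Delta$ \emph{$\nu$-exceptional} if it joins different blocks or has degree at least $M$. The number of shifts for which a summand is exceptional is at most its length plus its degree. Introduce variables $y_0,\dots,y_{M-1}$, and multiply each summand by $\prod y_\nu$ over these shifts.

Every monomial $\prod y_\nu^{n_\nu}$ that occurs in $U$ has $\sum n_\nu\le t$. So $n_\nu\le t/M$ for some $\nu$. It therefore suffices to compute, for each $\nu$, the part of $U$ of degree at most $t/M$ in $y_\nu$. We then read each coefficient from one suitable $\nu$ and set all $y_\nu=1$.

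Fix $\nu$ and write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is the $\nu$-exceptional part. Expand $e^{\Delta'}$ up to order $t/M$. This gives $t^{O(t/M)}$ products of derivatives. For each product the remaining expression factorizes over the $t^{O(1)}$ blocks, because neither $\cV$ nor $\Delta''$ couples different blocks.

In one block we need only the $O(M^{2d})$ variables on which $\Delta''$ acts, and at most $2t/M$ variables on which the chosen product acts. The other $\phi$ and $\psi$ can be set to zero from the start. All polynomials have degree $O(t)$, so they have $t^{O(M^{2d}+t/M)}$ monomials, the variables $y,y_\nu,g,\zeta,J$ included. Each required operation is polynomial in this number. Finally, $M^{2d}+t/M=O(t^\beta)$.
\end{proof}

\subsection{Connected functions}

Let us compute $w_{n,r}(p)$ with error at most $2^{-b'}a_n$, where $b'\ge1$.

Suppose first that $n$ exceeds a suitable constant and $b'\le\mu\theta n/4$. By \eqref{err}, it suffices to evaluate \eqref{main} with $t$ equal to a large multiple of $b'+\log n$. For each $H$ we compute the seed by Lemma~\ref{l6}. What remains involves a bounded number of variables, truncated at degree $4n$ in $\zeta$ and at degree $n$ in the couplings. So every polynomial has $\poly(n)$ coefficients. Exponentials and logarithms are computed by induction on the degree: if $X=e^Y$, the homogeneous parts obey
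\[
 kX_k=\sum_{i=1}^k i\,Y_iX_{k-i}.
\]
This stage takes $\poly(n)$ arithmetic operations.

In the remaining case $n=O(b')$, and no core is needed. Expand all marked edges of the whole diagram by \eqref{taylor}. By Lemma~\ref{l1}, the terms of size greater than $t$ contribute at most $C^ne^{-\mu(t-n)}a_n$, so $t=O(b')$ suffices. Apply the procedure of Lemma~\ref{l6} with $S=\emptyset$ to the cubes within distance $t$ of $Q_0$, using a separate coupling constant in $Q_0$. From $\log U$ we read off the sum of the connected terms of order $n$, each counted $T_{Q_0}/n$ times. This counts every translation class once.

In both cases the result is a polynomial of degree $O(n)$ in the numbers that we regarded as given. These numbers are bounded. The moduli of the coefficients add up to at most the exponential of a polynomial in $n$ and $t$, and $a_n\ge c^n$. So it suffices to know the given numbers to polynomially many digits. For $P_\alpha(z)$ this is (P3), and the integrals over cells are elementary. We then use exact rational arithmetic. All intermediate numbers are polynomials of polynomially bounded degree in the rounded data, with denominators coming from factorials and powers of $h$, so they have polynomial length. The total number of bit operations is
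\begin{equation}\label{cost}
 \poly(n)\,t^{O(t^\beta)},\qquad t=O(b'+\log n).
\end{equation}

\subsection{Proper functions}

We first show that
\begin{equation}\label{low}
 \gamma_{n,r}(0)\ge a_n/\poly(n)\qquad(n>r/2).
\end{equation}
Take a connected diagram of order $n-r/2$ without legs; it has no bridges. Subdivide the first edge at its first vertex by $r/2$ new vertices, placed in the cube of that vertex and carrying two legs each. The result is 1PI, and the map is injective. Hence $\gamma_{n,r}(0)\ge cn^{-r/2}a_{n-r/2}$.

Further, a connected diagram of order $i+1\ge2$ without legs has a vertex whose deletion leaves a connected diagram with two or four legs. The integral over the position of this vertex is bounded. By the Proposition,
\[
 a_{i+1}\le C\bigl(w_{i,2}(0)+w_{i,4}(0)\bigr)\le\poly(i)\,a_i .
\]
Applying this $r/2$ times proves \eqref{low}.

Now we invert the tree expansion of connected functions. A connected diagram is 1PI exactly when the sum of $(-1)^{|\mathcal B|}$ over all sets $\mathcal B$ of its bridges equals $1$; otherwise this sum is $0$. Cutting $\mathcal B$ gives a tree whose nodes are connected diagrams. Its lines carry $-\widehat P$, where $\widehat P$ is the Fourier transform of $P$ at the momentum of the line. Every node has an even number of legs, so every branch of the tree contains an external leg, and no node has more than $r$ legs.

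Put $w_{r'}=\sum_ig^iw_{i,r'}$ and sum the chains of two-valent nodes. For $r=2$, the series $\sum_ng^n\gamma_{n,2}$ equals $w_2/(1+\widehat Pw_2)$. For $r\ge4$, the corresponding series is a finite sum over trees with $r$ labeled leaves, in which
\begin{itemize}
\item a node of even valence $r'\ge4$ contributes $w_{r'}$;
\item an internal line contributes $-\widehat P/(1+\widehat Pw_2)$;
\item an external line contributes $1/(1+\widehat Pw_2)$.
\end{itemize}
For $r=0$ there is nothing to invert. Only finitely many momenta occur, all of them partial sums of the $p_k$.

Compute the required $w_{i,r'}$, $i\le n$, with errors at most $2^{-b'}a_i$. Compute $\widehat P$ with error $2^{-b'}$; by (P1)--(P3), this can be done in time polynomial in $b'$ by integrating Taylor polynomials over cells. Then evaluate the tree formula modulo $g^{n+1}$.

The coefficient $\gamma_{n,r}(p)$ is a signed sum of products of $s$ factors $w_{n_i,r_i}$, with $n_1+\dots+n_s=n$, and $s-1$ factors $\widehat P$. Each sequence $(n_1,\dots,n_s)$ occurs at most $C^s$ times. By the Proposition, $|w_{i,r'}|\le\poly(i)a_i$. Replacing the factors by their approximations one at a time, and applying Lemma~\ref{l2}(c) and \eqref{low}, we bound the total error by
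\[
 2^{-b'}\poly(n)\,a_n\le2^{-b'}\poly(n)\,\gamma_{n,r}(0).
\]
So $b'=b+O(\log n)$ suffices. In \eqref{cost} we then have $t=O(\max(b,\log n))$. Since $\beta<1$,
\[
 t^{O(t^\beta)}\le\poly(n)\exp\bigl(O(b^\beta\log(b+1))\bigr).
\]
This proves Theorem~\ref{t1}. \qed

\medskip
The proof also applies on the lattice $\mathbb Z^d$, to any even propagator $P\ge0$ with $P(0)>0$ that decays exponentially and is computable in polynomial time. There cubes and cells are single sites, $B=P$, and there are no marked edges. A block in Lemma~\ref{l6} then has only $M^d$ variables, and taking $M=\lceil t^{1/(d+1)}\rceil$ gives $\beta=d/(d+1)$.

\appendix
\section{A cubic theory with no fast induction}

We use a result of Gottesman and Irani \cite[Theorem 2.2]{GI}. There is a fixed finite set of tiles, with fixed lists of allowed horizontal and vertical pairs and a distinguished tile $\tau_*$, for which the following problem is $\mathsf{NEXP}$-complete: given $N$ in binary, decide whether the $N\times N$ square has a tiling with $\tau_*$ in all four corners.

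\subsection{Fields and interaction}

A \emph{decorated tile} is a quadruple $(\tau,\sigma,u,v)$, where $\tau$ is a tile, $\sigma\in\{-,0,+\}$, and $u,v\in\{\text{first},\text{middle},\text{last}\}$. It is a \emph{corner} if neither $u$ nor $v$ is middle, so there are four kinds of corners. We require $\tau=\tau_*$ for all corners, and $\sigma=0$ for the kinds (first, first) and (last, last).

A pair of decorated tiles is allowed if the pair $(\tau,\tau')$ is allowed and the decorations satisfy the following conditions.
\begin{itemize}
\item Horizontal pair, listed from left to right: $v=v'$, $u\ne\text{last}$, $u'\ne\text{first}$, and $(\sigma,\sigma')$ is one of $(-,-)$, $(-,0)$, $(0,+)$, $(+,+)$.
\item Vertical pair, listed from bottom to top: $u=u'$, $v\ne\text{last}$, $v'\ne\text{first}$, and $(\sigma,\sigma')$ is one of $(+,+)$, $(+,0)$, $(0,-)$, $(-,-)$.
\end{itemize}
For each allowed pair $\pi$, introduce fields $\chi_\pi,\bar\chi_\pi$, with propagator $1$ between $\chi_\pi(x)$ and $\bar\chi_\pi(x+\mathbf e)$. Here $\mathbf e$ is the horizontal or the vertical unit vector, according to the type of $\pi$. For each kind of corner, introduce fields $\varphi_i,\bar\varphi_i$, $i=1,\dots,4$, with on-site propagator $1$ between them. All other propagators vanish.

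A decorated tile needs a left neighbor unless $u=\text{first}$, and a right neighbor unless $u=\text{last}$. In the same way, $v$ determines whether it needs a lower and an upper neighbor. At each site, the interaction contains one monomial for each decorated tile and each choice of allowed neighbors on the sides where they are needed. The monomial is the product of $\chi_\pi$ for the right and upper pairs, $\bar\chi_\pi$ for the left and lower pairs, and $\varphi_i$ if the tile is a corner of kind $i$.

These monomials are cubic, except for those with $u=v=\text{middle}$, which are quartic. Replace each quartic monomial $X_1X_2X_3X_4$ by $X_1X_2f+\bar fX_3X_4$, where $f,\bar f$ is a new pair of fields with on-site propagator $1$. The interaction is now cubic, and the propagator is symmetric and non-degenerate.

\subsection{The diagrams are tilings}

Consider a diagram with legs $\varphi_1,\dots,\varphi_4$, and contract its $f$-edges. This does not change the number of loops. The fields $\bar\varphi_i$ do not occur in the interaction, so $\varphi_i$ can only be a leg. Hence there is exactly one corner of each kind.

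Horizontal edges form rows. A row runs from $u=\text{first}$ to $u=\text{last}$ and has constant $v$. Vertical edges form columns in the same way. A column with $u=\text{first}$ begins with a corner of kind (first, first), so there is exactly one such column. Likewise there is exactly one column with $u=\text{last}$. Every row joins these two columns, and every vertex of the first column starts exactly one row. So the vertices occupy each site of a rectangle exactly once, and the diagram is the grid graph of this rectangle.

Place the lower left corner at the origin. The rules for $\sigma$ give $\sigma=\operatorname{sgn}(x_1-x_2)$, by induction on $x_1+x_2$. The upper right corner has $\sigma=0$, so the rectangle is a square. Conversely, every tiling of an $N\times N$ square, $N\ge2$, with $\tau_*$ in the corners gives exactly one such diagram. This diagram has weight $1$ and $(N-1)^2$ loops. It has no bridges, even after the $f$-edges are restored.

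Thus, for $L=(N-1)^2$, the $L$-loop proper four-point function at zero momentum equals the number of these tilings. An algorithm that tests its vanishing in time polynomial in $L$ solves an $\mathsf{NEXP}$-complete problem in time exponential in the length of $N$. This proves Theorem~\ref{t2}. \qed

\end{document}
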